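\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}\newcommand{\e}{\epsilon}
\newcommand{\bG}{\mathbf G}\newcommand{\bL}{\mathbf L}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\He}{\operatorname{H}}\newcommand{\cov}{\operatorname{cov}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
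\title[Adelic non-divergence]{Non-divergence in adelic homogeneous spaces
and rational lifts of points modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a polynomial map from a finite product $\prod_p\Z_p^e$ to $\GL_n(\A)$.
We prove the non-divergence estimate of Kleinbock, Margulis and Tomanov for $\phi$,
with constants that do not depend on the size of the primes. We deduce uniform
non-escape of mass for semisimple adelic periods with no splitting condition, and an
extremality theorem for polynomial matrices modulo every integer. We also determine,
up to bounded factors, the least height of a rational lift of a typical point on a
semistable subvariety of a Grassmannian over $\F_p$. The main ingredients are an
auxiliary polynomial and a zero estimate on groups of Witt vectors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
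Let $\bG$ be a semisimple group over $\Q$. Many counting problems on $\bG$-varieties
lead to a sequence of probability measures on $\bG(\Q)\backslash\bG(\A)$, and one must
first show that their mass stays out of the cusp. The standard tool is the
non-divergence theorem of Margulis and Dani, in the quantitative form due to
Kleinbock--Margulis \cite{KM} and Kleinbock--Tomanov \cite{KT}. It applies at a fixed
finite set of places. In this paper we make it uniform in the places.

The lack of such uniformity is a recurring difficulty. Gorodnik and Oh
\cite[Thm.~1.7]{GO} describe the limits of semisimple adelic periods when the subgroups
have no compact factors at one common place. Einsiedler, Margulis, Mohammadi and
Venkatesh \cite{EMMV} remove this condition for maximal subgroups. They obtain
non-escape of mass from effective equidistribution, and remark that the usual
non-divergence results do not seem to give it. General subgroups are treated in
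\cite{ELMW} for compact quotients. In the recent proof of Manin's conjecture for
one-sided compactifications of semisimple groups \cite{TTT}, the cusp estimate is the
step that calls on a height inequality of Vojta type.

\subsection{Non-divergence of polynomial maps}
Vectors are rows. We give $\wedge^j\Q_v^n$ the maximum norm for finite $v$ and the
Euclidean norm for $v=\infty$. For $0\ne w\in\wedge^j\Q^n$ and $g\in\GL_n(\A)$, set
$$\He(wg)=\prod_v\|wg_v\|_v .$$
If $S\subset\Q^n$ is a subspace of dimension $j$ and $w_S$ spans $\wedge^jS$, write
$\He(Sg)=\He(w_Sg)$. Put
$$\delta(g)=\min_{0\ne w\in\Q^n}\He(wg).$$
By Mahler's criterion, the sets $\{\delta\ge\e\}$ are compact in
$\bG(\Q)\backslash\bG(\A)$ for every semisimple $\bG\subset\SL_n$.

\begin{Thm}\label{main}
For all $n,d,e\ge1$ there exist $C,\alpha>0$ with the following property. Let $\cP$ be
a non-empty finite set of primes. For $p\in\cP$, let $\phi_p:\Z_p^e\to\GL_n(\Q_p)$ be a
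map whose entries are polynomials of degree at most $d$, and put $\phi=(\phi_p)$. Let
$g\in\GL_n(\A)$ and $\rho>0$ satisfy
$$\sup_t\He(Sg\phi(t))\ge\rho^{\dim S}\quad\text{for every subspace }0\ne S\subset\Q^n .$$
Then for every $\e>0$,
$$\vol\Big\{t\in\prod_{p\in\cP}\Z_p^e:\ \delta(g\phi(t))<\e\rho\Big\}\le C^{\#\cP}\e^\alpha .$$
\end{Thm}

Here $\vol$ is the Haar probability measure, and the coefficients of $\phi_p$ are
arbitrary. The bound of \cite{KT} contains a power of the doubling constant of $\vol$,
and hence a power of $\prod_{p\in\cP}p$. It therefore gives no tightness as
$p\to\infty$, even when $\cP=\{p\}$.

Some dependence on $\#\cP$ is necessary. For $g=1$ and
$\phi_p(t)=\left(\begin{smallmatrix}t&p\\-1/p&0\end{smallmatrix}\right)$ the hypothesis
holds with $\rho=1$. But $\delta(\phi(t))\le\prod_{p\mid t_p}p^{-1}$, which tends to $0$
in measure as $\cP$ exhausts the primes.

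\subsection{Hecke points and rational lifts}
The sublattices of a given lattice of a fixed type and of $p$-power index equidistribute
as $p\to\infty$ \cite{COU}. Our method controls the cusp along algebraic families of
such sublattices, even along curves. In this case the parameter variety need not be
rational (Theorem \ref{hecke}). For sublattices defined modulo $p$ we obtain a sharp
exponent. We write $\cov$ for the covolume of a Euclidean lattice and $\lambda_1$ for
its first minimum.

\begin{Thm}\label{grass}
Let $\Lambda$ be a lattice of rank $n$, $p$ a prime and $0<a<n$. Let $Z$ be a
geometrically irreducible closed subvariety, of Pl\"ucker degree $d$, of the
Grassmannian of $a$-planes in $\Lambda/p\Lambda$. For $z\in Z(\F_p)$ let
$\Lambda_z\subset\Lambda$ be the preimage of $z$. For a primitive sublattice $\Delta$,
let $r(\Delta)$ be the dimension of the image of $\Delta/p\Delta$ in the quotient by a
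generic plane of $Z$. Suppose that
$$\cov(\Delta)\,p^{r(\Delta)}\ge\rho^{\rk\Delta}\quad\text{for all primitive }\Delta\subset\Lambda .$$
Then, with $C$ depending only on $n$, for every $\e>0$,
$$\#\{z\in Z(\F_p):\ \lambda_1(\Lambda_z)<\e\rho\}\le C\,d\,\e\,p^{\dim Z}.$$
\end{Thm}

The power of $\e$ cannot be raised, as one sees from $\Lambda=\Z\times p\Z$,
$Z=\mathbb P^1$, $\rho=p$ and $\e=2/p$.

Call an irreducible family of $a$-planes in $n$-space \emph{semistable} if every
subspace $S$ meets its generic member in dimension at most $\frac an\dim S$. This holds,
for instance, if the family lies in no Pl\"ucker hyperplane.

\begin{Cor}\label{lift}
In Theorem \ref{grass}, let $\Lambda=\Z^n$ and let $Z$ be semistable. For $z\in Z(\F_p)$
let $h(z)$ be the least height of a rational point of the Grassmannian that reduces to
$z$. Then all but $Cd\e p^{\dim Z}$ of the points $z$ satisfy
$$\e^{a}\,p^{a(n-a)/n}\ \ll_n\ h(z)\ \ll_n\ \e^{a-n}\,p^{a(n-a)/n}.$$
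\end{Cor}

\subsection{On the proofs}
The covering argument of \cite{KM,KT} loses a power of $p$ because a $p$-adic ball
splits into $p^e$ balls of the next radius. We handle this one step differently.

A short vector in a lattice $\Lambda_z$ forces a fixed ball of the dual lattice to have
a small image in a finite group. If this happens for many $z$, we construct a polynomial
of low degree that vanishes on all these images. It must then vanish on the image at the
generic point, and a zero estimate produces a single rational subspace that violates the
hypothesis. To do this modulo $p^k$ we regard $\Z/p^k$ as a ring of Witt vectors, and
measure degrees and orders of vanishing with the natural weights. Theorem \ref{main}
then follows because only boundedly many radii are relevant near a typical point.

The scheme of auxiliary polynomial, extrapolation and zero estimate comes from
transcendence theory, and our zero estimate is modelled on those of Masser \cite{Ma} and
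Philippon \cite{Ph}. Extrapolation over a finite field is Dvir's idea \cite{Dv}; it was
developed with multiplicities in \cite{DKSS} and for varieties in \cite{EOT}. A
different polynomial method modulo $p^k$ is due to Arsovski \cite{Ar}. Ordentlich, Regev
and Weiss \cite{ORW} applied Kakeya bounds to the covering radius of a uniformly random
Hecke neighbour. Our use of instability in Section \ref{s:h} follows \cite{RR}; see
\cite{SY} for its role in homogeneous dynamics.

Our results concern escape of mass only. We do not identify the limit measures, and we do
not obtain new cases of Manin's conjecture.

\subsection{Other applications}
Let $\bG\subset\SL_n$ be a connected semisimple $\Q$-group. Let $\bL$ be a connected
semisimple $\Q$-subgroup with simply connected cover $\tilde\bL$. For $g\in\bG(\A)$,
denote by $\mu_{\bL,g}$ the image, under $h\mapsto hg$, of the invariant probability
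measure on $\tilde\bL(\Q)\backslash\tilde\bL(\A)$.

\begin{Cor}\label{periods}
There exist $C,\alpha>0$, depending only on $\bG\subset\SL_n$, such that
$$\mu_{\bL,g}\{\delta<\e\}\le C\e^\alpha$$
for every $\bL$ whose centralizer in $\bG$ is $\Q$-anisotropic, every $g\in\bG(\A)$ and
every $\e>0$.
\end{Cor}

By restriction of scalars, this removes the splitting condition from part (1) of
\cite[Thm.~1.7]{GO} over any number field.

The second application is an analogue modulo $q$ of the extremality theorem for manifolds
of real matrices \cite{KM,ABRS}. Let $A(t)$ be an $a\times b$ matrix over
$\Z[t_1,\dots,t_e]$, and put $n=a+b$. Let $\omega(q)$ be the number of distinct prime
factors of $q$.

\begin{Cor}\label{modq}
Suppose that the family of planes $\{(x,xA(t))\}\subset\mathbb C^n$ is semistable. There
exist $C,\alpha>0$ such that, for all $q\ge2$ and $\e>0$, the congruence
$$y\equiv xA(t)\pmod q$$
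has an integral solution with $0<\|(x,y)\|<\e q^{b/n}$ for at most
$C^{\omega(q)}\e^\alpha q^e$ classes $t\in(\Z/q)^e$.
\end{Cor}

By Minkowski's theorem there is always a non-zero solution of norm $O(q^{b/n})$. The
one-parameter matrix $A(t)=(t^{2^{ib+j}})_{i,j}$ satisfies the hypothesis, since its
minors are linearly independent.

\medskip\noindent{\bf Organization:}
Section \ref{s:h} collects facts about heights. In Section \ref{s:d} we deduce Theorem
\ref{main} from Theorem \ref{hecke} on Hecke points, and in Section \ref{s:a} we prove
the corollaries. Section \ref{s:w} contains the zero estimate. Theorems \ref{hecke} and
\ref{grass} are proved in Section \ref{s:p}.

\section{Heights of subspaces}\label{s:h}

\subsection{Lattices}
A \emph{lattice} is a free abelian group $\Lambda$ of finite rank with a Euclidean norm
on $\Lambda\otimes\R$. The zero lattice has covolume $1$. We write $\Lambda^*$ for the
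dual lattice and $\Lambda(R)$ for the set of vectors of length at most $R$. An element
$g\in\GL_n(\A)$ defines the lattice
$$\Lambda_g=\{w\in\Q^n:\ wg_p\in\Z_p^n\text{ for all }p\}$$
with norm $\|wg_\infty\|$. One has $\He(Sg)=\cov(\Lambda_g\cap S)$ and
$\delta(g)=\lambda_1(\Lambda_g)$.

We use the following standard facts. For a subspace $S\subset\Lambda\otimes\Q$,
\begin{equation}\label{dual}
\cov(\Lambda\cap S)=\cov(\Lambda)\cov(\Lambda^*\cap S^\perp).
\end{equation}
For $\Lambda$ of rank $n$,
\begin{equation}\label{count}
\#\Lambda(R)\gg_n R^n/\cov(\Lambda),
\end{equation}
and the reverse inequality holds if $\Lambda(R)$ spans $\Lambda\otimes\R$. Finally, let
$\mathfrak o$ be a discrete valuation ring with uniformizer $p$. By the Smith normal
form, the rows of a matrix over $\mathfrak o$ generate modulo $p^k$ a module of length
\begin{equation}\label{length}
\max\{kr-\val(\mu):\ \mu\text{ a minor of size }r\ge0\}.
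\end{equation}

\subsection{Instability}
Heights on $\wedge^i\wedge^j\Q^n$ are defined using the standard basis. The point of the
next lemma is that the flag does not depend on $g$.

\begin{Lem}\label{kempf}
Let $V=\wedge^i\wedge^j\Q^n$ with $i,j\ge1$. There is $c>0$ such that, for each
$0\ne w\in V$, there are subspaces $S_l\subset\Q^n$ of dimension $l$ and numbers
$a_l\ge0$, $1\le l\le n$, with $\sum_l la_l=ij$ and
$$\He(wg)\ge c\prod_l\He(S_lg)^{a_l}\quad\text{for all }g\in\GL_n(\A).$$
\end{Lem}
\begin{proof}
For $b\in\Q^n$, let $V_{\ge b}$ and $V_b$ be the sums of the weight spaces $V_\chi$ with
$\langle\chi,b\rangle\ge\langle b,b\rangle$ and
$\langle\chi,b\rangle=\langle b,b\rangle$ respectively. Write $u\mapsto u'$ for the
projection to $V_b$.

The scalars contract $w$ to $0$. We use the rationality of the optimal cocharacter
\cite[Thm.~4.2]{Ke} and the semistability of the leading component
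\cite[Prop.~1.12]{RR}. They give $\gamma\in\GL_n(\Q)$ and $b=(b_1\ge\dots\ge b_n)$ such
that:
\begin{itemize}
\item $b$ is the point nearest to $0$ in the convex hull of the weights of $w\gamma$, so
that $w\gamma\in V_{\ge b}$;
\item $h((w\gamma)')\ne0$ for a homogeneous polynomial $h$ on $V_b$, of degree $m\ge1$,
which transforms by the character $mb$ under the Levi subgroup attached to $b$.
\end{itemize}
There are finitely many possible $b$. By Hilbert's basis theorem, $h$ can be taken from
a finite list of polynomials defined over $\Q$.

A lower triangular $x\in\GL_n(\A)$ preserves $V_{\ge b}$ and acts on its quotient $V_b$
through the Levi subgroup. Hence $h((w\gamma x)')=h((w\gamma)')\prod_lx_{ll}^{mb_l}$. The
product formula gives
$$\He(w\gamma x)\ge c\prod_l|x_{ll}|_\A^{b_l}.$$
Write $\gamma^{-1}g=x\kappa$ with $\kappa$ in the standard maximal compact subgroup. Put
$S_l=\langle e_1,\dots,e_l\rangle\gamma^{-1}$, so that
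$\He(S_lg)=|x_{11}\cdots x_{ll}|_\A$. The claim holds with $a_l=b_l-b_{l+1}$ and
$b_{n+1}=0$, because the weights of $V$ have non-negative entries with sum $ij$.
\end{proof}

\subsection{Boxes}
Fix the data of Theorem \ref{main} and write $g(t)=g\phi(t)$. In the rest of this
section and in \S\S\ref{ss:step}--\ref{ss:ded}, constants depend only on $n,d,e$.

A \emph{box} is a product $B=\prod_{p\in\cP}B_p$, where each $B_p\subset\Z_p^e$ is a ball
$a+p^l\Z_p^e$ or a point. For $w\in\wedge^j\Q^n$ put
$$\|w\|_{v,B}=\sup_{t\in B}\|wg(t)_v\|_v,\qquad
\He_B(w)=\prod_v\|w\|_{v,B}=\sup_{t\in B}\He(wg(t)).$$
For a prime $v$ the norm $\|\cdot\|_{v,B}$ takes its non-zero values in $v^\Z$. The norm
at infinity is Euclidean and independent of $B$. Set
$$\rho(B)=\min_{S\ne0}\He_B(w_S)^{1/\dim S}.$$
The minimum exists, since only finitely many $S$ have bounded height.

Let $h$ be a vector-valued polynomial of degree at most $nd$ on a ball
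$D=a+p^l\Z_p^e$. Write $|h|_D=\sup_D\|h\|$ and
$\osc_D(h)=\sup_{t,t'\in D}\|h(t)-h(t')\|$. The $p^e$ balls of radius $p^{-l-1}$ in $D$
are its \emph{children}. If $p>nd$, then $|h|_D$ is the largest norm of a coefficient of
$h(a+p^lt)$, and $\osc_D(h)$ is the largest norm of a non-constant coefficient. Taking
$a$ in a child $D'$, we get
\begin{equation}\label{child}
|h|_{D}\le p^{nd}|h|_{D'},\qquad \osc_{D'}(h)\le p^{-1}\osc_D(h).
\end{equation}

\begin{Lem}\label{wedge}
There is $0<c\le1$ such that, for every box $B$ and every non-zero subspace
$T\subset\wedge^j\Q^n$,
$$\sup_{t\in B}\He(Tg(t))\ge\big(c\,\rho(B)^j\big)^{\dim T}.$$
\end{Lem}
\begin{proof}
Given polynomials $h_1,\dots,h_n$ as above, there is $t\in D$ with
$\|h_l(t)\|\ge c_p|h_l|_D$ for all $l$. Indeed, rescale $D$ to $\Z_p^e$, choose a largest
coordinate of each $h_l$, normalize it to have supremum $1$, and multiply these. For
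$p>n^2d$ the product is non-zero modulo $p$ and of degree less than $p$, so $c_p=1$. For
each of the remaining primes $c_p>0$ by compactness.

Hence, for any subspaces $S_1,\dots,S_n$, there is $t\in B$ with
$\He(S_lg(t))\gg\He_B(w_{S_l})$ for all $l$. Apply this to the subspaces that Lemma
\ref{kempf} attaches to $w_T$.
\end{proof}

\section{Non-divergence of polynomial maps}\label{s:d}

\subsection{Statement of the theorem on Hecke points}\label{ss:st}
Let $p>d$ be a prime. Let $f\in\Z_p[t_1,\dots,t_e,s]$ have total degree $d_0\le d$, be
monic of degree $d_0$ in $s$, and be absolutely irreducible modulo $p$. Put
$$Z=\{z=(t,s)\in\Z_p^{e+1}:\ f(z)=0,\ \partial_sf(z)\in\Z_p^\times\}.$$
We give $Z$ the measure $\vol=dt$, of total mass at most $d$. For $f=s$ we get
$Z=\Z_p^e$. Every geometrically irreducible $\Q$-variety is birational to a hypersurface
that has this form for all large $p$.

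\begin{Thm}\label{hecke}
For all $n,d,e,k\ge1$ there exist $C,\alpha>0$ with the following property. Let $p$ and
$Z$ be as above, $\Lambda\cong\Z^n$ a lattice, and $\pi$ an $n\times n$ matrix over
$\Z_p[t,s]$ with entries of degree at most $d$. Put
$$\Lambda_z=\{w\in\Lambda:\ w\pi(z)\equiv0\pmod{p^k}\}.$$
If $\sup_{z\in Z}\cov(\Lambda_z\cap S)\ge\rho^{\dim S}$ for all subspaces
$S\subset\Lambda\otimes\Q$, then for every $\e>0$,
$$\vol\{z\in Z:\ \lambda_1(\Lambda_z)<\e\rho\}\le C\e^\alpha .$$
\end{Thm}

This is proved in Section \ref{s:p}. We assume it for the rest of this section.

\subsection{From a ball to its children}\label{ss:step}
Fix $p\in\cP$ with $p>nd$, and put $k=nd$. If $B$ is a box and $B_p$ is a ball, a
\emph{child} of $B$ is a box obtained by replacing $B_p$ by one of its children.

\begin{Lem}\label{step}
There are $\beta>0$ and $C_1\ge1$ such that the average of $(\rho(B)/\rho(B'))^\beta$
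over the children $B'$ of $B$ is at most $C_1$.
\end{Lem}
\begin{proof}
Write $B_p=a+p^l\Z_p^e$ and $\rho=\rho(B)$. For $1\le j\le n$ consider the lattices
\begin{align*}
\Lambda&=\{w\in\wedge^j\Q^n:\ \|w\|_{p,B}\le p^k,\ \ \|w\|_{q,B}\le1\text{ for all primes }q\ne p\},\\
\Lambda_t&=\{w\in\Lambda:\ \|wg_p\phi_p(a+p^lt)\|_p\le1\},\qquad t\in\Z_p^e,
\end{align*}
with the norm $\|wg_\infty\|$. For $w\in\Lambda$ the polynomial
$p^kwg_p\phi_p(a+p^lt)$ has coefficients in $\Z_p$ and degree at most $nd$. Thus
$\Lambda_t$ is a family as in Theorem \ref{hecke}.

If $z\in B$ has $p$-component $a+p^lt$, then $\Lambda_t\subset\wedge^j\Lambda_{g(z)}$. By
Lemma \ref{wedge}, the hypothesis of Theorem \ref{hecke} therefore holds with $c\rho^j$
in place of $\rho$.

Now let $\e\le1$ and suppose that $\rho(B')<\e\rho$. For some $j$ there is
$0\ne w\in\wedge^j\Q^n$ with $\He_{B'}(w)<\e\rho^j$. Scale $w$ so that $\|w\|_{q,B'}=1$
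for all primes $q$. Its length is then less than $\e\rho^j$. By \eqref{child} it lies in
$\Lambda$, and hence in $\Lambda_t$ whenever $a+p^lt\in B'_p$. By Theorem \ref{hecke},
the proportion of such children is $O(\e^{2\beta})$ for some $\beta>0$. This implies the
lemma.
\end{proof}

\subsection{Active levels}
Let $B$ be a box with $B_p=\Z_p^e$. For $t\in\Z_p^e$, let $B^l$ be obtained by replacing
$B_p$ by $t+p^l\Z_p^e$, and put $\rho_l=\rho(B^l)$. The sequence $\rho_l$ is
non-increasing. Call $l$ \emph{active} if some child $B'$ of $B^l$ has
$\rho(B')<\rho_l$. This depends only on $t$ modulo $p^l$.

\begin{Lem}\label{active}
There is $C_2$ such that, for all $t$ and $0<\e\le1$, at most $C_2(1+\log_p\e^{-1})$
active levels $l$ satisfy $\rho_l\ge\e\rho_0$.
\end{Lem}
\begin{proof}
Write $\osc_l(w)$ for the oscillation of $wg_p\phi_p(\cdot)$ on $B^l_p$. It is an
ultrametric seminorm in $w$.

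For an active $l$ there are a child $B'$ and a vector $w=w_S\in\wedge^j\Q^n$ with
$\He_{B'}(w)<\rho_l^j\le\He_{B^l}(w)$. The two heights differ only at $p$. By the
ultrametric inequality and \eqref{child},
\begin{equation}\label{witness}
\osc_l(w)=\|w\|_{p,B^l},\qquad \He_{B^l}(w)\le p^k\rho_0^j .
\end{equation}

Take active levels $l_1<\dots<l_r=l$ with the same $j$, with $\rho_l\ge\e\rho_0$, and at
mutual distances at least $J$. Let $w_1,\dots,w_r$ be their vectors. Suppose that
$w_1,\dots,w_{r-1}$ are linearly independent and that $w_r$ lies in their span. Scale
each $w_i$ to be primitive in
$$L=\{w\in\wedge^j\Q^n:\ \|w\|_{q,B^l}\le1\text{ for all primes }q\}.$$
The length of a primitive vector $w$ of $L$ is $\He_{B^l}(w)$. So
$\lambda_1(L)\ge c\e^n\rho_0^j$ by Lemma \ref{wedge}, while the $w_i$ have length at most
$p^k\rho_0^j$. Put $X=p^k/(c\e^n)$. By the inequalities of Hadamard and Minkowski, the
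group generated by $w_1,\dots,w_{r-1}$ has index $m\ll X^{2^n}$ in its saturation in $L$.
Also
$$\|w_i\|_{p,B^{l_i}}=\He_{B^{l_i}}(w_i)/\He_{B^l}(w_i)\le X .$$
Since $mw_r$ is an integral combination of the other $w_i$, \eqref{witness} and
\eqref{child} give
$$1=\osc_l(w_r)\le m\max_{i<r}\osc_l(w_i)\le m\,p^{-J}X .$$
This fails for a suitable integer $J\ll1+\log_p\e^{-1}$. For this $J$, the vectors
attached to $J$-separated levels with the same $j$ are thus linearly independent. Hence
there are at most $2^nJ$ levels in all.
\end{proof}

\subsection{Deduction of Theorem \ref{main} from Theorem \ref{hecke}}\label{ss:ded}
Keep the above notation, and let $t\in\Z_p^e$ be uniformly distributed. Let $N_l$ be the
number of active levels less than $l$. By Lemma \ref{step},
$$Y_l=(\rho_0/\rho_l)^\beta C_1^{-N_l}$$
is a positive supermartingale with $Y_0=1$. Let $0<\e\le1$. If $l$ is the first level
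with $\rho_l<\e\rho_0$, then Lemma \ref{active} gives
$$Y_l\ge\e^{-\beta}C_1^{-C_2(1+\log_p\e^{-1})}\ge C_1^{-C_2}\e^{-\beta/2},$$
provided that $p$ exceeds a constant $p_0\ge nd$. By the maximal inequality, such a
level exists with probability $O(\e^{\beta/2})$.

The coset $\phi_p(t)\GL_n(\Z_p)$ is locally constant in $t$. So for large $l$ we have
$\rho_l=\rho(B_t)$, where $B_t$ is obtained by replacing $B_p$ by $\{t\}$. It follows
that for $p>p_0$ and $0<\alpha\le\beta/4$,
\begin{equation}\label{oneprime}
\int_{\Z_p^e}\big(\rho(B)/\rho(B_t)\big)^{\alpha}\,dt\le C_3 .
\end{equation}

For the primes $p\le p_0$ we use \cite[Thm.~8.3]{KT}, together with
\cite[Cor.~2.3, Lem.~2.4]{KT}, which show that the covolumes are good functions. These
results give the estimate of Theorem \ref{main} with constants depending on $n,d,e$ and
$\cP$. (To match their normalization, multiply $g$ on the left by an element of
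$\GL_n(\Q)$ so that $g_q\in\GL_n(\Z_q)$ for $q\notin\cP$, and rescale $g_\infty$.) There
are boundedly many sets of primes up to $p_0$. So, after decreasing $\alpha$,
\begin{equation}\label{small}
\int_B\big(\rho(B)/\delta(g(t))\big)^\alpha dt\le C_4
\end{equation}
for every box with $B_p=\Z_p^e$ for $p\le p_0$ and $B_p$ a point for $p>p_0$.

Start from the full box, which has $\rho(B)\ge\rho$. Apply \eqref{oneprime} to the primes
$p>p_0$ one after another, and then apply \eqref{small}. This gives
$\int(\rho/\delta(g(t)))^\alpha dt\le C^{\#\cP}$, and Markov's inequality completes the
proof.\qed

\section{Adelic periods and rational points}\label{s:a}

\noindent{\bf Proof of Corollary \ref{periods}:}
The hypothesis is equivalent to saying that $\bL$ lies in no proper parabolic
$\Q$-subgroup of $\bG$ (see \cite[\S4]{GO}).

Let $S\subset\Q^n$ be $\bL$-invariant. Then $\bL$ fixes $w_S$. If $0$ were in the closure
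of $w_S\bG$, the stabilizer of $w_S$ would lie in a proper parabolic $\Q$-subgroup
\cite{Ke}. So one of a fixed finite set of non-constant homogeneous $\bG$-invariant
polynomials over $\Q$ is non-zero at $w_S$. By the product formula there is $\rho>0$,
depending only on $\bG\subset\SL_n$, such that $\He(Sx)\ge\rho^{\dim S}$ for all
$x\in\bG(\A)$.

Choose any prime $p$ at which $\bL$ splits, and a regular unipotent one-parameter
subgroup $u(t)$ of $\tilde\bL(\Q_p)$. By strong approximation and the Mautner
phenomenon, $u$ acts ergodically on $\tilde\bL(\Q)\backslash\tilde\bL(\A)$ (see
\cite[\S6.2]{GO}). The conjugates of $u$ generate $\tilde\bL$. Hence, if $S$ is not
$\bL$-invariant, the polynomial $w_Sh_pu(t)$ is non-constant for all $h_p$ outside a
proper subvariety. So for almost every $h\in\tilde\bL(\A)$, the function
$\He(Shu(t)g)$ is unbounded on $\Q_p$ for every non-invariant $S$.

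Only finitely many $S$ have $\He(Shg)<\rho^{\dim S}$. For such an $h$ and all large $l$,
Theorem \ref{main} therefore applies to the base point $hg$ and the map
$\phi_p(t)=g_p^{-1}u(p^{-l}t)g_p$, which has degree less than $n$. Thus
$\delta(hu(t)g)<\e\rho$ for a proportion at most $C\e^\alpha$ of the $t\in p^{-l}\Z_p$,
where $C$ and $\alpha$ depend only on $n$. Let $l\to\infty$ and use the ergodic
theorem.\qed

\medskip\noindent{\bf Proof of Corollary \ref{modq}:}
For $p\mid q$ let $\phi_p(t)$ be the map $(x,y)\mapsto(x,(y-xA(t))/q)$. Then
$\Lambda_{\phi(t)}$ is the lattice of solutions of the congruence.

Fix $1\le j\le n$ and put $r=\lceil bj/n\rceil$. By semistability, the map $y-xA(t)$ has
generic rank at least $r$ on every $j$-dimensional subspace, over any field of
characteristic zero. By compactness there is $c_p>0$ such that, on every primitive
submodule of $\Z_p^n$ of rank $j$, one of its minors of size $r$ has supremum at least
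$c_p$ on $\Z_p^e$. The subspaces on which the generic rank is less than $r$ form a closed
subscheme of the Grassmannian over $\Z$ with empty generic fibre. So we may take $c_p=1$
for all large $p$.

By \eqref{length}, $\sup_t\He(S\phi(t))\gg q^r\ge q^{bj/n}$ whenever $\dim S=j$. Apply
Theorem \ref{main} with $g=1$ and $\rho\gg q^{b/n}$.\qed

\medskip\noindent{\bf Proof of Corollary \ref{lift}, assuming Theorem \ref{grass}:}
The hypothesis of the theorem holds with $\rho=p^{1-a/n}$, and $\cov(\Lambda_z)=\rho^n$.
Suppose that $\lambda_1(\Lambda_z)\ge\e\rho$.

If $S$ lifts $z$, then $S\cap\Z^n\subset\Lambda_z$, so $S$ has height $\gg(\e\rho)^a$.
Conversely, $\Lambda_z$ has a basis whose lengths have product $\ll\rho^n$. Some $a$ of
its vectors reduce to a basis of $z$. They span a lift of $z$ of height
$\ll\rho^n/(\e\rho)^{n-a}$.\qed

\section{Polynomials on Witt vectors}\label{s:w}

\subsection{Degrees and orders of vanishing}
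Let $F$ be an algebraically closed field of characteristic $p$, and $W_l$ the ring of
Witt vectors $x=(x_0,\dots,x_{l-1})$ of length $l$. We give $x_j$ the \emph{weight}
$p^j$, and recall the following from \cite[II, \S6]{Se}.
\begin{itemize}
\item $W_l(\F_p)=\Z/p^l$ and $W_l(F)=W(F)/p^l$, where $W(F)$ is a complete discrete
valuation ring with uniformizer $p$ and residue field $F$.
\item $p^cW_l(F)$ consists of the vectors whose first $c$ coordinates vanish. Vectors
with disjoint supports add coordinatewise.
\item The $j$-th coordinate of $x\pm y$ is homogeneous of weight $p^j$ in $(x,y)$. That
of $xy$ is homogeneous of weight $p^j$ in $x$ and in $y$ separately.
\end{itemize}

Let $\cW=\prod_iW_{l_i}$, an affine space of dimension $N=\sum l_i$. For a polynomial $P$
on $\cW$, $\deg P$ denotes the largest weight of one of its monomials. Using Witt
addition, expand
$$P(y+x)=\sum_\gamma P_\gamma(y)x^\gamma,$$
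and write $|\gamma|$ for the weight of $x^\gamma$. For $a\in\cW(F)$ put
$$\ord_aP=\min\{|\gamma|:\ P_\gamma(a)\ne0\}.$$

\begin{Lem}\label{rules}
\begin{enumerate}
\item $\deg P_\gamma\le\deg P$ and $\ord_aP_\gamma\ge\ord_aP-|\gamma|$. Translations
preserve the degree.
\item Let $k\ge\max l_i$. Let $\Phi:W_k^m\to\cW$ be given by polynomials over $W(F)$ of
degree at most $d$ in $m$ variables, followed by truncation. Then
$\deg(P\circ\Phi)\le d\deg P$ and $\ord_a(P\circ\Phi)\ge\ord_{\Phi(a)}P$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) follows from the homogeneity of addition; for the order, expand $P(a+x'+x)$.

For (2), let $\mathcal D_d$ be the set of Witt vectors with polynomial entries whose
$j$-th entry has degree at most $dp^j$ for all $j$. It is a group, and
$\mathcal D_d\mathcal D_{d'}\subset\mathcal D_{d+d'}$. So the components of $\Phi(x)$ lie
in $\mathcal D_d$. Similarly, the vectors whose $j$-th entry contains only monomials of
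weight at least $p^j$, for all $j$, form an ideal. This ideal contains the components of
$x$, and hence those of $\Phi(a+x)-\Phi(a)$.
\end{proof}

\begin{Lem}\label{bezout}
For polynomials $Q_1,\dots,Q_N$ on $\cW$,
$$\sum_a\prod_i\ord_aQ_i\le\prod_i\deg Q_i,$$
where $a$ runs over their isolated common zeros.
\end{Lem}
\begin{proof}
Let $m_a$ be the length of the intersection at $a$, and $\Omega$ the product of the
weights of the $N$ coordinates. The substitution $x_{ij}=\xi_{ij}^{p^j}$ is finite and
flat of degree $\Omega$, and it turns weights into ordinary degrees. B\'ezout's
inequality \cite[\S12.3]{Fu} gives $\Omega\sum_am_a\le\prod\deg Q_i$.

Translation is an automorphism, so $m_a$ is also the length at $0$ of the intersection of
the $Q_i(a+x)$. Make the same substitution in these. An intersection multiplicity is at
least the product of the multiplicities of the hypersurfaces \cite[Cor.~12.4]{Fu}, so
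$\Omega m_a\ge\prod\ord_aQ_i$.
\end{proof}

We will twice use the following remark. If a finite-dimensional space of polynomials has
finitely many common zeros, then $r$ general members of it cut a given variety of
dimension at most $r$ in a finite set.

Let $f$ be as in \S\ref{ss:st}. Let $Z_k\subset W_k^{e+1}$ be the variety where $f=0$ and
$\partial_sf$ is invertible. On $Z_k$, the $j$-th coordinate of $f$ determines $s_j$ for
$j\ge1$. Hence $Z_k$ is the product of $Z_1$ with an affine space, and it is irreducible
of dimension $ke$.

\begin{Lem}\label{sz}
If a polynomial $Q$ on $W_k^{e+1}$ does not vanish identically on $Z_k$, then
$$\sum_{a\in Z_k(\F_p)}\ord_aQ\le d^kp^{ke-1}\deg Q .$$
In particular, a non-zero polynomial $Q$ on $W_k$ of order at least $M$ at every point
of $\Z/p^k$ has degree at least $pM$.
\end{Lem}
\begin{proof}
By Lemma \ref{rules}, the $j$-th coordinate $f_j$ of $f$ has degree at most $dp^j$ and
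order at least $p^j$ on $Z_k$.

Let $x^{(p)}$ be obtained from $x$ by raising each coordinate to the $p$-th power, and
put $\wp(x)=x^{(p)}-x$. This additive map has kernel $W_k^{e+1}(\F_p)$. All monomials of
the coordinate $\wp_{ij}$ have weight between $p^j$ and $p^{j+1}$. So the polynomials
$\wp_{ij}^{\,p^{k-1-j}}$ have degree at most $p^k$, and order at least $p^{k-1}$ at each
$\F_p$-point.

Choose $ke-1$ linear combinations of them that cut $Z_k\cap\{Q=0\}$ in a finite set.
Lemma \ref{bezout}, applied to these together with $Q,f_0,\dots,f_{k-1}$, gives the
inequality. The last claim is the case $e=d=1$, $f=s$.
\end{proof}

\subsection{The zero estimate}
For $\Sigma\subset\cW(F)$, let $j\Sigma$ be the set of sums of $j$ elements of $\Sigma$,
with $0\Sigma=\{0\}$.

\begin{Prop}\label{zero}
Let $N\ge1$, $M>0$, and let $\Sigma\subset\cW(F)$ be a finite set containing $0$. Let
$P\ne0$ have order at least $(N+1)M$ at every point of $N\Sigma$, and degree at most
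$D<pM$. Then there is a $W(F)$-submodule $K\subset\cW(F)$, of colength $c\ge1$, with
$$\#\big((\Sigma+K)/K\big)\le(D/M)^c .$$
\end{Prop}
\begin{proof}
\emph{Construction of $K$.} For $0\le j\le N$ consider the closed sets
$$X_j=\{y:\ \ord_{y+\sigma}P\ge(j+1)M\text{ for all }\sigma\in j\Sigma\}.$$
We have $\cW\ne X_0\supset\dots\supset X_N\ni0$. So $\dim X_j=\dim X_{j+1}$ for some
$j<N$. Let $V$ be an irreducible component of $X_{j+1}$ of this dimension, and put
$$K=\{x:\ x+V=V\},\qquad Y=\{x:\ x+V\subset X_j\}.$$
Then $K$ is a proper closed subgroup. For $x\in Y$ the set $x+V$ is a component of $X_j$,
so $Y$ is a finite union of cosets of $K$.

The set $Y$ is the zero set of the family $\mathcal F$ of polynomials
$$x\mapsto P_\gamma(x+v+\sigma),\qquad v\in V,\quad\sigma\in j\Sigma,\quad|\gamma|<(j+1)M .$$
Since $V\subset X_{j+1}$, Lemma \ref{rules} shows that every $Q\in\mathcal F$ has degree
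at most $D$ and order at least $M$ at all points of $\Sigma+K$.

\emph{$K$ is a submodule.} Let $k=\max l_i$, $h\in K$ and $Q\in\mathcal F$. For
$t\in\Z/p^k$ we have $th\in K$. So the polynomial $t\mapsto Q(th)$ on $W_k$ has order at
least $M$ on $\Z/p^k$, and it has degree less than $pM$. By Lemma \ref{sz} it is zero.
Thus $W_k(F)h\subset Y$. This set is irreducible and contains $0$, so it lies in $K$.

\emph{Counting cosets.} By the theory of elementary divisors there is a linear surjection
$W_k^m\to\cW$ under which $K$ pulls back to $\prod_ip^{c_i}W_k(F)$, with $0\le c_i\le k$
and $\sum c_i=c$. By Lemma \ref{rules}(2) we may pull back $\mathcal F$, and so assume
that $\cW=W_k^m$ and that $K$ has this form. Call the first $c_i$ coordinates of the
$i$-th factor \emph{low} and the others \emph{high}. The low coordinates identify $\cW/K$
with $\prod W_{c_i}$. Let $\iota:\cW/K\to\cW$ be the section with high coordinates zero.

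Let $a\in\Sigma+K$ have image $\bar a$, let $Q\in\mathcal F$, and put $Q_a(x)=Q(a+x)$.
For $h\in K$, the vector $h+\iota(\bar x)$ has low coordinates $\bar x$ and the high
coordinates of $h$. Since $\ord_hQ_a\ge M$ for every $h\in K$, each monomial of $Q_a$ has
weight at least $M$ in the low variables alone. Now
$$Q(\iota(\bar a+\bar x))=Q_a\big(\iota(\bar a+\bar x)-a\big),$$
and the argument on the right has low coordinates $\bar x$. Therefore
$\ord_{\bar a}(Q\circ\iota)\ge M$.

The polynomials $Q\circ\iota$ have degree at most $D$, and their common zero set $Y/K$ is
finite. Apply Lemma \ref{bezout} to $c$ general linear combinations of them.
\end{proof}

\section{Non-divergence of Hecke points}\label{s:p}

\subsection{From an auxiliary polynomial to a rational subspace}

\begin{Prop}\label{obst}
For $n,N\ge1$ there is $\kappa>0$ with the following property. Let $\Gamma$ be a lattice
of rank $n$, let $\dim\cW=N$, and let $\psi:\Gamma\to\cW(F)$ be a homomorphism. Let
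$R,M>0$. Suppose that some $P\ne0$ with $\deg P\le\kappa pM$ has order at least $M$ on
$\psi(\Gamma(NR))$. Then there is a primitive sublattice $\Gamma'\subset\Gamma$ with
$$\frac{\cov\Gamma'}{\cov\Gamma}\;p^{\ell-N}<R^{\,r-n},$$
where $r=\rk\Gamma'$ and $\ell$ is the length of the $W(F)$-module generated by
$\psi(\Gamma')$.
\end{Prop}
\begin{proof}
Put $\kappa_1=(N+1)\kappa$ and assume $\kappa_1<1$. Proposition \ref{zero}, with
$\Sigma=\psi(\Gamma(R))$, gives a submodule $K$ of colength $c\ge1$ such that $\Gamma(R)$
meets at most $(\kappa_1p)^c$ cosets of $\Gamma_1=\psi^{-1}(K)$. Hence
$$\#\Gamma(R)\le(\kappa_1p)^c\,\#\Gamma_1(2R).$$
Let $\Gamma'$ be the intersection of $\Gamma$ with the span of $\Gamma_1(2R)$, and write
$[\Gamma':\Gamma'\cap\Gamma_1]=p^j$. By \eqref{count} and its converse,
$$\frac{R^n}{\cov\Gamma}\ll_n(\kappa_1p)^c\,\frac{R^r}{p^j\cov\Gamma'} .$$
The image of $\Gamma'$ in $\cW(F)/K$ has order $p^j$, so it generates a module of length
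at most $j$. Thus $\ell\le N-c+j$, and
$$\frac{\cov\Gamma'}{\cov\Gamma}\;p^{\ell-N}R^{n-r}\ll_n\kappa_1^c\le\kappa_1 .$$
Take $\kappa$ small enough.
\end{proof}

\subsection{Proof of Theorem \ref{hecke}}
Constants depend only on $n,d,e,k$, and we may assume that $\e\le1$. Since
$p^k\Lambda\subset\Lambda_z$, the hypothesis for lines gives
\begin{equation}\label{triv}
\lambda_1(p^k\Lambda)\ge\rho .
\end{equation}
Hence the exceptional set is empty unless $\e>p^{-k}$, which we now assume.

\medskip\noindent\emph{Step 1: an adapted basis.}
Let $\mathcal O=\Z_p[t,s]/(f)$. Every element has a unique representative of degree less
than $d_0$ in $s$, and passing to it does not increase the total degree. As
$\mathcal O/p$ is a domain, divisibility by $p$ defines a valuation $\val$ on
$\mathcal O$. Division by $p^{\val(h)}$ does not change the degree of $h$. For $h\ne0$ of
bounded degree, B\'ezout's theorem over $\F_p$ gives
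\begin{equation}\label{gauss}
\val(h(z))\ge\val(h)\ \text{ on }Z,\quad\text{with equality off a set of measure }O(1/p).
\end{equation}

We row reduce $\pi$ over $\mathcal O$. Choose a non-zero entry $p^au$ of least valuation
$a$, in a row $\pi_i$. Replace every other row $\pi_{i'}$ by $u\pi_{i'}-p^{-a}h\pi_i$,
where $h$ is the entry of $\pi_{i'}$ in the chosen column. Set $\pi_i$ aside and repeat
with the other rows.

This produces vectors $b_1,\dots,b_n\in\Lambda\otimes\mathcal O$, of degree at most
$d_1=2^nd$, whose determinant has valuation $0$. Each $b_i\pi$ is either zero or of the
form $p^{a_i}r_i$, where the $r_i$ have bounded degree and are linearly independent
modulo $p$. Put $l_i=k$ in the first case and $l_i=\min(a_i,k)$ in the second.

Call $z\in Z$ \emph{regular} if the $b_i(z)$, and also the $r_i(z)$, are linearly
independent modulo $p$. By \eqref{gauss} the other points have measure $O(1/p)$. For
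regular $z$,
$$\Lambda_z\otimes\Z_p=\bigoplus_ip^{k-l_i}\Z_p\,b_i(z).$$

Put $\Gamma=\Lambda^*$, $\cW=\prod W_{l_i}$ and $N=\sum l_i\le nk$. For $u\in\Gamma$
define
$$\psi_z(u)=\big(\langle b_i(z),u\rangle\bmod p^{l_i}\big)_i\in\cW .$$
For regular $z$, the map $\psi_z:\Gamma\to\cW(\F_p)$ is onto, and
\begin{equation}\label{ker}
\ker\psi_z=p^k\Lambda_z^*,\qquad[\Lambda:\Lambda_z]=p^{nk-N}.
\end{equation}

Let $\cE$ be the set of regular $z$ with $\lambda_1(\Lambda_z)<\e\rho$. It is a union of
$\vol(\cE)p^{ke}$ classes modulo $p^k$, which we regard as points of $Z_k(\F_p)$. If
$N=0$, then $\cE$ is empty by \eqref{triv}. So let $N\ge1$, and put
$$\tau=2N\e+1/p,\qquad\nu=ke+N,\qquad\sigma=2(d\tau)^{1/\nu}.$$
Since $1/p\le\e^{1/k}$, it suffices to prove that $\vol(\cE)\ll\sigma$. Suppose instead
that
\begin{equation}\label{big}
\vol(\cE)>C_0\sigma
\end{equation}
for a large constant $C_0$. Note that then $1/p\le\sigma<d/C_0$.

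\medskip\noindent\emph{Step 2: the auxiliary polynomial.}
Put $R=p^k/\rho$. Let $z\in\cE$, and let $0\ne w\in\Lambda_z$ have length less than
$\e\rho$. By \eqref{ker}, the map $u\mapsto p^{-k}\langle w,u\rangle\bmod1$ induces a
homomorphism $\cW(\F_p)\to\R/\Z$. It is non-trivial, because $w\notin p^k\Lambda$ by
\eqref{triv}. On $\psi_z(\Gamma(NR))$ its values are within $N\e$ of $0$. Therefore
$$\#\psi_z(\Gamma(NR))\le\tau p^N .$$

So there are at most $d\tau p^\nu$ points of $(W_k^e\times\cW)(\F_p)$ of the form
$$(t,\psi_z(u)),\qquad z=(t,s)\in\cE,\quad u\in\Gamma(NR).$$
As $X\to\infty$, the number of monomials of weight at most $X$ on $W_k^e\times\cW$ is
asymptotic to a positive multiple of $X^\nu$. Since $(\sigma p)^\nu\ge2d\tau p^\nu$, for
large $M$ there is a polynomial $P(t,y)\ne0$ over $\F_p$, of degree at most $\sigma pM$,
with order at least $M$ at all these points.

\medskip\noindent\emph{Step 3: extrapolation.}
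Write $P(t,y+x)=\sum_\gamma P_\gamma(t,y)x^\gamma$. For $|\gamma|<M/2$ and
$u\in\Gamma(NR)$, consider the polynomial
$$Q(z)=P_\gamma(t,\psi_z(u))$$
on $W_k^{e+1}$. By Lemma \ref{rules} it has degree at most $d_1\sigma pM$ and order at
least $M/2$ on $\cE$. If $C_0\ge2d^kd_1$, then \eqref{big} and Lemma \ref{sz} show that
$Q$ vanishes identically on $Z_k$.

Let $F$ be an algebraic closure of the field generated over $\F_p$ by $ke$
indeterminates. Let $t^\circ\in W(F)^e$ have these indeterminates as the first $k$
coordinates of its $e$ components. By Hensel's lemma there is a zero
$\eta=(t^\circ,s^\circ)\in W(F)^{e+1}$ of $f$. Its reduction is a generic point of $Z_1$
over $\F_p$, so
\begin{equation}\label{gen}
\val(h(\eta))=\val(h)\quad\text{for all }h\in\mathcal O .
\end{equation}
The polynomial $P(t^\circ,\cdot)$ on $\cW$ is non-zero. We have just shown that it has
order at least $M/2$ on $\psi_\eta(\Gamma(NR))$.

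\medskip\noindent\emph{Step 4: the rational subspace.}
For large $C_0$ we have $2\sigma\le\kappa$, so Proposition \ref{obst} applies to
$\psi_\eta$. Let $\Gamma'$, $r$ and $\ell$ be as in that proposition. Let
$S\subset\Lambda\otimes\Q$ be the annihilator of $\Gamma'$, of dimension $n-r$.

Embed the $i$-th factor of $\cW(F)$ in $W_k(F)$ by multiplication by $p^{k-l_i}$. Then
\eqref{length}, \eqref{gauss} and \eqref{gen} give $\#\psi_z(\Gamma')\le p^\ell$ for all
$z\in Z$. For regular $z$, we conclude from \eqref{dual} and \eqref{ker} that
\begin{align*}
\cov(\Lambda_z\cap S)&=\frac{p^{nk-N}}{\cov\Gamma}\cdot p^{-kr}\cov(\Gamma')\,\#\psi_z(\Gamma')\\
&\le p^{k(n-r)}\,\frac{\cov\Gamma'}{\cov\Gamma}\,p^{\ell-N}<\Big(\frac{p^k}R\Big)^{n-r}=\rho^{\dim S}.
\end{align*}

On the other hand, apply \eqref{length} to the restriction of $\pi$ to $\Lambda\cap S$.
Together with \eqref{gauss}, it shows that $\cov(\Lambda_z\cap S)$ equals its supremum
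over $Z$ outside a set of measure $O(1/p)$. Since $\vol(\cE)>C_0/p$, the supremum is
attained at a regular point. This contradicts the hypothesis. (If $S=0$, the inequality
above reads $1<1$.) Hence \eqref{big} is false, and the theorem follows with
$\alpha=1/(k^2(e+n))$.\qed

\subsection{Proof of Theorem \ref{grass}}
Constants now depend only on $n$. Put $m=\dim Z$. A projective variety of dimension $m$
and degree $d$ has at most $2dp^m$ points over $\F_p$, so we may assume that $\e$ is
small. The hypothesis for $\rk\Delta=1$ gives $\lambda_1(p\Lambda)\ge\rho$, so we may
also assume that $\e p>1$.

Choose a basis of $\Lambda$ such that $Z$ meets the chart of row spaces of matrices
$(I\,|\,z)$. At most $2dp^{m-1}$ points of $Z(\F_p)$ lie outside this chart. Let $\cE$ be
the set of exceptional points inside it. Let $b_1(z),\dots,b_a(z)$ be the rows, and put
$$\Gamma=\Lambda^*,\qquad\psi_z(u)=(\langle b_i(z),u\rangle)_{i\le a},\qquad R=p/\rho .$$
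For $z\in\cE$, a shortest vector $w$ of $\Lambda_z$ is non-zero modulo $p$, and
$|\langle w,u\rangle|\le a\e p$ for $u\in\Gamma(aR)$. So $\psi_z(\Gamma(aR))$ lies in a
union of $J=\lceil3a\e p\rceil$ affine hyperplanes.

Let $\mathcal A_D$ be the space of restrictions to $Z$ of polynomials in $z$ over $\F_p$
of degree at most $D$. The standard monomials of $Z$ for a graded order give bases of
these spaces, and they are closed under division. Halving the exponents and rounding down
shows that
$$\dim\mathcal A_{2D}\le2^{a(n-a)}\dim\mathcal A_D .$$
Put $D=2^{a(n-a)}aJ$, so that $D\ll\e p$. We claim that some non-zero element of
$\mathcal A_{2D}$ vanishes on $\cE$. By B\'ezout's theorem this gives
$\#\cE\ll dDp^{m-1}\ll d\e p^m$, as required.

Suppose that the claim is false. Then there is $\cE'\subset\cE$, of cardinality
$\dim\mathcal A_{2D}$, on which no non-zero element of $\mathcal A_{2D}$ vanishes. We
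have
$$\dim\mathcal A_D\binom{D+a}{a}>\#\cE'\cdot J\binom{D+a-1}{a-1}.$$
So there is a non-zero polynomial $P(z,y)$, of degree at most $D$ in
$y=(y_1,\dots,y_a)$ and with coefficients in $\mathcal A_D$, such that $P(z,\cdot)$
vanishes on the $J$ hyperplanes for each $z\in\cE'$. For $u\in\Gamma(aR)$, the function
$P(z,\psi_z(u))$ lies in $\mathcal A_{2D}$ and vanishes on $\cE'$. Hence it is zero.

Let $\eta$ be the generic point of $Z$. Then $P(\eta,\cdot)$ is non-zero and vanishes on
$\psi_\eta(\Gamma(aR))$. As $\e$ is small, Proposition \ref{obst} applies with
$\cW=W_1^a$ and $M=1$. Let $\Delta\subset\Lambda$ be the annihilator of the resulting
$\Gamma'$. By \eqref{dual} and linear algebra,
$$\cov\Delta=\cov\Gamma'/\cov\Gamma,\qquad\ell=a-\rk\Delta+r(\Delta).$$
The conclusion of the proposition becomes $\cov(\Delta)p^{r(\Delta)}<\rho^{\rk\Delta}$,
contrary to the hypothesis.\qed

\end{document}
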